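\documentclass[a4paper,english,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Doubling the order of cluster approximations in spin models through Gaussian loop corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Approximate inference methods for spin models can be ranked by how many terms they reproduce of the $1/d$ expansion of the Ising critical temperature on the hypercubic lattice. The Plaquette Cluster Variational Method is exact through order $d^{-2}$, and Density Consistency through order $d^{-4}$. We study a hierarchy of variational schemes, exact on trees, whose first level coincides with Density Consistency at zero magnetization. Level $r$ combines one global Gaussian distribution with clusters of range $r$ and at most $2r+1$ spins. We prove that it is exact through order $d^{-(2r+1)}$ and obtain its leading error in closed form for every $r\ge2$. The Cluster Variational Method with boxes of the same range is shown to be exact through order $d^{-r}$ and no further. In particular, clusters of four spins give the $d^{-5}$ coefficient missed by Density Consistency, at the same $O(N^3)$ cost. In an external field, the first level already improves on the high-temperature accuracy of Density Consistency.
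\end{abstract}
\maketitle

\paragraph*{Introduction.}

The marginals of a spin model are hard to compute when its graph contains loops. Belief Propagation, or the Bethe approximation, neglects loops and is exact on trees \cite{MM}. The Cluster Variational Method (CVM) accounts for the loops that fit inside prescribed regions \cite{Kikuchi,Pelizzola,solver}. Other corrections come from expansions around the Bethe solution \cite{CC,Midha} or from cavity correlations \cite{MR}. A common analytic test is the critical inverse temperature $\beta_c$ of the ferromagnet on $\mathbb Z^d$. With $q=2d$, its expansion, due to Fisher and Gaunt \cite{FG} and extended to twelfth order by Butera and Pernici \cite{BuP}, begins
\begin{equation}
\frac1{q\beta_c}=1-\frac1q-\frac4{3q^2}-\frac{13}{3q^3}-\frac{979}{45q^4}-\frac{2009}{15q^5}-\frac{176749}{189q^6}-\cdots.\label{eq:FG}
\end{equation}
The Bethe approximation is exact through order $d^{-1}$. The loop-corrected Bethe approximation \cite{MR} and the Plaquette CVM \cite{Dominguez} reach $d^{-2}$.

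A second family of methods describes correlations by a multivariate Gaussian \cite{OW,Minka}. Among them, the Density Consistency (DC) scheme of Braunstein, Catania and Dall'Asta \cite{DC} is exact on trees and reproduces \eqref{eq:FG} through $d^{-4}$. To our knowledge, this is the highest order established for a general-purpose inference scheme. At zero magnetization its equations reduce \cite{invDC} to the formula of Sessak and Monasson \cite{SM}. Raymond and Ricci-Tersenghi obtained closely related equations for edges and plaquettes by imposing linear-response constraints on the CVM, and computed the leading high-temperature errors for pair and triplet regions \cite{RR1,RR2}. For the inverse Ising problem, Cocco and Monasson expanded in clusters the difference between the true and the Gaussian entropy \cite{CM}. An analogous construction for lattice fermions is due to Schiller and Ingersent \cite{SI}.

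In this work we truncate the expansion of Ref.~\cite{CM} by range and size, and use it as a variational principle for the direct problem. Our contribution is to determine the accuracy of every level of the resulting hierarchy at the critical point, together with that of the CVM. The Gaussian term raises the order from $r$ to $2r+1$.

\paragraph*{The Model.}

On a connected graph with $N$ vertices, let
\[
p(\sigma)=\frac1Z\exp\Big(\sum_ih_i\sigma_i+\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big),\qquad\sigma_i=\pm1,
\]
with $J_{ij}=0$ unless $(ij)$ is an edge. The variational parameters are the magnetizations $m_i$ and the covariances $C_{ij}=C_{ji}$ of all pairs, with $C_{ii}=1-m_i^2$. For a vertex set $A$, let $S_A(m,C)$ be the largest entropy of a distribution of the spins in $A$ with these moments, and let $C_A$ be the corresponding block of $C$. Define
\begin{equation}
\Phi_A=S_A-\tfrac12\ln\det C_A,\qquad\Delta_A=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\Phi_{A'},\label{eq:Delta}
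\end{equation}
with $\Phi_\emptyset=0$, so that $\Phi_A=\sum_{A'\subseteq A}\Delta_{A'}$.

\paragraph*{Clusters with a Gaussian reference.}

For $r\ge1$, an \emph{$r$-cluster} is a set of at most $2r+1$ vertices contained in the union of the shortest paths between two vertices at distance at most $r$. On $\mathbb Z^d$, write $|x|$ for the $\ell^1$ norm and define the \emph{span} $s(A)$ as the sum of the side lengths of the smallest box containing $A$. The $r$-clusters are then the sets with $s(A)\le r$ and $|A|\le2r+1$. The level-$r$ scheme looks for a stationary point of
\begin{equation}
\mathcal F_r=\sum_ih_im_i+\sum_{i<j}J_{ij}(C_{ij}+m_im_j)+\tfrac12\ln\det C+\sum_{r\text{-clusters }A}\Delta_A.\label{eq:F}
\end{equation}
Summing over all sets $A$ would give the exact functional $\mathcal F$, whose maximum is $\ln Z$. The stationarity conditions are
\begin{align}
(C^{-1})_{ij}&=-J_{ij}+K_{ij},\qquad K_{ij}=-\sum_{r\text{-clusters }A}\frac{\partial\Delta_A}{\partial C_{ij}}\qquad(i\ne j),\label{eq:C}\\
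m_i(C^{-1})_{ii}&=h_i+\sum_jJ_{ij}m_j+\sum_{r\text{-clusters }A}\frac{\partial\Delta_A}{\partial m_i}.\label{eq:m}
\end{align}
At fixed $r$ and bounded degree there are $O(N)$ clusters, each requiring a convex optimization over at most $2^{2r+1}$ states. One evaluation of the equations therefore costs $O(N^3)$, as for DC.

Every level is exact on trees, with arbitrary fields (Theorem~\ref{thm:tree}). For $r=1$ and $m=0$ one has $K_{ij}=\atanh C_{ij}-C_{ij}/(1-C_{ij}^2)$ on edges, and \eqref{eq:C} is the DC equation \cite{DC,invDC}. For $m\ne0$ the schemes differ, since DC gives its Gaussian the variances $m_i/\atanh m_i$.

\paragraph*{High-temperature results.}

Take a box of $\mathbb Z^d$ with arbitrary fixed fields and arbitrary couplings of order $\beta$. Level $r$ gives $\ln Z$ and the magnetizations with error $O(\beta^{3r+3})$, and edge marginals with error $O(\beta^{3r+2})$. In zero field the exponents become $4r+4$ and $4r+3$ (Theorem~\ref{thm:HT}). In a uniform nonzero field, the edge marginals of DC are wrong at order $\beta^3$ (Appendix~\ref{sec:DC}), while the error of level 1 is $O(\beta^5)$.

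\paragraph*{Homogeneous Ising model.}

Let $J_{ij}=\beta$ on the edges of $\mathbb Z^d$ and $h=0$, so that $m=0$ solves \eqref{eq:m}. We look for kernels $C(x)$ and $K(x)$ with the symmetries of the lattice. Let $D(x)=q^{-1}1_{|x|=1}$, and write $C^{-1}=aQ$ with Fourier transform
\begin{equation}
\hat Q(k)=1-z\hat D(k)+\sum_{|x|\ge2}w(x)(1-\cos k\cdot x),\qquad g(x)=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\frac{e^{ik\cdot x}}{\hat Q(k)}.\label{eq:Q}
\end{equation}
The condition $C(0)=1$ gives $a=g(0)$. With $e$ a unit vector, \eqref{eq:C} becomes
\begin{equation}
C=\frac g{g(0)},\qquad w(x)=-\frac{K(x)}{g(0)}\quad(|x|\ge2),\qquad q\beta=zg(0)+qK(e).\label{eq:hom}
\end{equation}
Since $K(x)=0$ for $|x|>r$, this is a finite system. For large $d$ it has a branch along which $\beta$ increases as $z$ goes from $0$ to $1$ (Theorem~\ref{thm:branch}). The branch ends at $z=1$, where $\hat Q(0)=0$. We denote its endpoint by $\beta_r$, so $\beta_1$ is the critical value $\beta_p$ of Ref.~\cite{DC}.

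Let $T_s$ be the number of unordered triples of shortest paths between two opposite corners of the $s$-cube that share no intermediate vertex. Our main result (Theorem~\ref{thm:main}) is that, for each fixed $r\ge1$,
\begin{equation}
\boxed{\ \frac1{q\beta_c}-\frac1{q\beta_r}=\frac{4\,T_{r+1}}{(r+1)!}\,q^{-2r-2}+O(q^{-2r-3}).\ }\label{eq:main}
\end{equation}
As in Ref.~\cite{DC}, the comparison is with the series \eqref{eq:FG}, whose definition to all orders is recalled in Appendix~\ref{sec:series}.

One has $T_2=0$, $T_3=2$, $T_4=256$, and $T_s>0$ for all $s\ge3$. The order $2r+1$ is thus sharp for $r\ge2$. Equation \eqref{eq:main} also explains why DC reaches $d^{-4}$ rather than $d^{-3}$: a square has no room for three disjoint paths. For $r=2$ the largest clusters are plaquettes, and
\begin{equation}
\frac1{q\beta_2}=1-\frac1q-\frac4{3q^2}-\frac{13}{3q^3}-\frac{979}{45q^4}-\frac{2009}{15q^5}-\frac{177001}{189q^6}+O(q^{-7}).\label{eq:two}
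\end{equation}
The coefficient of $d^{-5}$ is the exact $-2009/480$, where DC gives $-2039/480$. Level 6 reproduces all twelve coefficients of Ref.~\cite{BuP}.

The gain is not due to the size of the regions alone. For the CVM built on all boxes of span $r$, which contain up to $2^r$ spins, Theorem~\ref{thm:CVM} gives
\begin{equation}
\frac1{q\beta_c}-\frac1{q\beta_r^{\rm CVM}}=-W_{r+1}\,q^{-r-1}+O(q^{-r-2}),\label{eq:CVM}
\end{equation}
where $W_{r+1}$ is an odd integer, hence nonzero. Table~\ref{tab} summarizes the comparison.

\begin{table}[h]
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
$r$ & CVM & Level $r$ & Largest $r$-cluster & $(q\beta_c)^{-1}-(q\beta_r)^{-1}$\\
\hline
1 & $d^{-1}$ & $d^{-4}$ (DC \cite{DC}) & 2 & $2q^{-5}$\\
2 & $d^{-2}$ & $d^{-5}$ & 4 & $\frac43q^{-6}$\\
3 & $d^{-3}$ & $d^{-7}$ & 7 & $\frac{128}3q^{-8}$\\
$r\ge4$ & $d^{-r}$ & $d^{-(2r+1)}$ & $2r+1$ & Eq.~\eqref{eq:main}
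\end{tabular}
\caption{\label{tab}Last exact order of the critical temperature for the CVM with boxes of span $r$ and for level $r$. The last two columns give the cluster size and the leading error of level $r$.}
\end{table}

\paragraph*{Discussion.}

The doubling has a geometric origin. The first diagrams missed by the CVM are loops, which cross twice each lattice hyperplane that they meet. Once the Gaussian entropy is subtracted, every remaining zero-field diagram crosses such a hyperplane at least four times. Each unit of range then gains two powers of $1/d$ instead of one.

The results concern pairwise binary models, and those on the critical point hold for $d\to\infty$ at fixed $r$. We have not analyzed the spontaneously magnetized solution or the convergence of iterative solvers. Numerical performance in low dimension and on disordered instances remains to be tested.

\appendix

\section{General properties of the scheme}

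Write $\Psi=\mathcal F-\mathcal F_r$ for the sum of $\Delta_A$ over the sets that are not $r$-clusters. We use two standard facts about exponential families. The function $S_A$ is analytic in the interior of the set of attainable moments. Moreover, $-\partial S_A/\partial C_{ij}$ is the coupling of the Ising model on $A$ that has those moments. In particular, the exact covariance $G$ of a finite system obeys
\begin{equation}
(G^{-1})_{ij}=-J_{ij}-\sum_{A\ni i,j}\frac{\partial\Delta_A}{\partial C_{ij}}\Big|_{C=G}\qquad(i\ne j).\label{eq:exact}
\end{equation}

\subsection{Irreducibility of the cluster terms}

Represent a monomial in the off-diagonal $C_{ij}$ by a multigraph with one line per factor. The next lemma is the Ising form of two-particle irreducibility \cite{DM}. Decoupling arguments of this type are classical \cite{PL}.

\begin{lem}\label{lem:cut}
Let $\kappa=3$ in general and $\kappa=4$ when $m=0$. Every Taylor monomial of $\Delta_A$ has at least $\kappa$ lines across each partition of $A$ into two nonempty parts.
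\end{lem}

\begin{proof}
Let $A=X\sqcup Y$, and let $B$ be the $X\times Y$ block of $C$. At $B=0$ the maximum entropy distribution is a product. Tilt it by $\exp[(\sigma_X-m_X)^T\Lambda(\sigma_Y-m_Y)]$. To first order in $\Lambda$, the marginals on $X$ and $Y$ are unchanged and $B=C_X\Lambda C_Y$. By the inverse function theorem, at fixed $m,C_X,C_Y$ the cross couplings are $C_X^{-1}BC_Y^{-1}+O(B^2)$. Integrating,
\[
S_A=S_X+S_Y-\tfrac12\tr(C_X^{-1}BC_Y^{-1}B^T)+O(B^3).
\]
The function $\frac12\ln\det C_A$ has the same quadratic term, so $\Phi_A=\Phi_X+\Phi_Y+O(B^3)$. Apply this to every $A'$ in \eqref{eq:Delta}. The terms $\Phi_{A'\cap X}$ and $\Phi_{A'\cap Y}$ cancel in the alternating sum, leaving $\Delta_A=O(B^3)$. If $m=0$, flipping the spins of $Y$ shows that $\Delta_A$ is even in $B$.
\end{proof}

On $\mathbb Z^d$, define the \emph{length} of a monomial as the sum of $|i-j|$ over its lines. Apply the lemma to the $s(A)$ half-integer coordinate hyperplanes that split $A$, and to single vertices. For $|A|\ge2$, every monomial of $\Delta_A$ then has
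\begin{equation}
\text{length}\ \ge\ \kappa\max\{s(A),|A|/2\}.\label{eq:length}
\end{equation}

\subsection{Relation with the Bethe approximation}

\begin{thm}\label{thm:tree}
On a tree, for every $r\ge1$, the exact moments are a stationary point of $\mathcal F_r$, with value $\ln Z$.
\end{thm}

\begin{proof}
For a subtree $\tau$, the chain rule for entropy gives
\[
S_\tau-\sum_{(ij)\in\tau}S_{\{i,j\}}+\sum_{i\in\tau}(\deg_\tau i-1)S_{\{i\}}\le0.
\]
Equality holds at the exact moments, because the marginal on $\tau$ is Markov. The same inequality holds with $\frac12\ln\det C_A$ in place of $S_A$. It is again an equality at the exact moments: $\langle\sigma_j|\sigma_i\rangle$ is affine, so correlation coefficients multiply along paths and the Gaussian is Markov too. Both left-hand sides therefore vanish there together with their gradients.

Let $\Delta^\tau$ be the sum of $\Delta_A$ over the sets whose smallest enclosing subtree is $\tau$. The difference of the two left-hand sides is the sum of $\Delta^{\tau'}$ over subtrees $\tau'\subseteq\tau$ with at least three vertices. By induction, each such $\Delta^{\tau'}$ vanishes with its gradient. So does $\Psi$, which is the sum of $\Delta^\tau$ over all subtrees other than paths of at most $r$ edges.
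\end{proof}

\subsection{High-temperature accuracy}

\begin{thm}\label{thm:HT}
Fix a finite box of $\mathbb Z^d$ and fields $h_i$, and let $|J_{ij}|\le\beta$. For small $\beta$, $\mathcal F_r$ has a unique stationary point near that of independent spins. Its errors are $O(\beta^{\kappa(r+1)})$ on $\ln Z$ and $m_i$, and $O(\beta^{\kappa(r+1)-1})$ on edge marginals. Here $\kappa=3$, or $\kappa=4$ if $h=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cut}, $\Psi$ is at least cubic in the off-diagonal covariances. At $J=0$, $\mathcal F_r$ thus shares the stationary point and the nondegenerate Hessian of $\mathcal F$. This point continues analytically in $(h,J)$.

At the exact moments, $G_{ij}=O(\beta^{|i-j|})$. By \eqref{eq:length}, $\Psi=O(\beta^{\kappa(r+1)})$ there. A derivative removes at most one line, of length at most $s(A)$, so $\nabla\Psi=O(\beta^{(\kappa-1)(r+1)})$. The stationary value is therefore
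\[
\ln Z-\Psi+O(|\nabla\Psi|^2)=\ln Z+O(\beta^{\kappa(r+1)}).
\]
The error is analytic, and its Taylor series in $J$ starts at degree at least $\kappa(r+1)$. By stationarity, its derivatives in $h_i$ and $J_{ij}$ are the errors on $\langle\sigma_i\rangle$ and $\langle\sigma_i\sigma_j\rangle$. For $h=0$, symmetry gives $m=0$ and the argument is carried out on that subspace.
\end{proof}

\subsection{Relation with DC in a field}\label{sec:DC}

Take \eqref{eq:Q} with $w=0$, and put $y=z/q$ and $c=g(e)/g(0)$. In the homogeneous solution of Ref.~\cite{DC}, $c$ is the correlation coefficient of an edge, and the edge marginal has coupling
\[
J^{\rm DC}=\beta+\Big(\frac c{1-c^2}-yg(0)\Big)\frac{\atanh m}m.
\]
Let $\beta\to0$ at fixed $h\ne0$. Then $g(0)=1+qy^2+O(y^4)$, $c=y+(2q-3)y^3+O(y^5)$ and $c=\beta(1-m^2)+O(\beta^2)$. Hence
\[
J^{\rm DC}=\beta+(q-2)(1-m^2)^2\beta^3\,\frac{(1-m^2)\atanh m}m+O(\beta^4).
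\]
In the exact marginal, the $q-2$ plaquettes through the edge give the same expression without the last fraction. That fraction is less than 1 for $m\ne0$, so DC is wrong at order $\beta^3$.

\section{Homogeneous Ising Model}

Fix $r\ge1$ and an integer $M\ge8r+6$. From now on $d$ is large, and implied constants never depend on $d$. All kernels have the lattice symmetries, $*$ denotes convolution and $\delta$ is its identity.

We use three counts. There are $O(q^n)$ sites with $|x|=n$. There are $O(q^{s-|x|})$ sets of span $s$ containing $0$ and $x$, since their bounding box arises from that of $\{0,x\}$ by $s-|x|$ unit extensions. Finally,
\begin{equation}
D^{*n}(x)=O(q^{-(n+|x|)/2}),\qquad\|D^{*n}\|_2=D^{*2n}(0)^{1/2}=O(q^{-n/2}),\label{eq:walk}
\end{equation}
because a walk to $x$ spends at least two extra steps on each coordinate direction absent from $x$. Also, $D^{*n}(x)=0$ unless $n-|x|$ is even and nonnegative.

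\subsection{The Gaussian covariance}

Let $\mathcal W$ be the set of kernels supported on $2\le|x|\le M$ with $|w(x)|\le q^{-2|x|}$.

\begin{lem}\label{lem:g}
Uniformly in $z\in[0,1]$ and $w\in\mathcal W$,
\[
g(0)=1+O(q^{-1}),\qquad g(x)=O(q^{-|x|})\quad(|x|\le M),\qquad\|g-\delta\|_2=O(q^{-1/2}).
\]
For two choices of the parameters, $\|g-g'\|_\infty=O(q^{-1/2}|z-z'|+\|w-w'\|_1)$.
\end{lem}

\begin{proof}
We have $1-\cos k\cdot x\le|x|\sum_j|x_j|(1-\cos k_j)$. By symmetry, the sum in \eqref{eq:Q} is at most $(1-\hat D)\sum_x|x|^2|w(x)|=O(q^{-2})(1-\hat D)$ in modulus. Since $1-z\hat D\ge(1-\hat D)/2$, we get $\hat Q\ge(1-\hat D)/4$.

The integral of $(1-\hat D)^{-4}$ is finite for $d=9$. For $d>9$ it is no larger, by Jensen's inequality applied to the average over sets of nine coordinates. Thus $\|1/\hat Q\|_4=O(1)$, while $\|1-\hat Q\|_4=O(q^{-1/2})$ by \eqref{eq:walk}. The Cauchy--Schwarz inequality, applied to $(1-\hat Q)/\hat Q$ and to $(\hat Q'-\hat Q)/(\hat Q\hat Q')$, gives the two norm estimates.

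Next write $Q=\lambda(\delta-U)$, with $\lambda=1+\sum_xw(x)=1+O(q^{-2})$ and $U=(zD+w)/\lambda$. Pointwise, $|U|\le2\sum_{n=1}^MD^{*n}$. In the identity
\[
g=\lambda^{-1}\sum_{j=0}^{2M-1}U^{*j}+g*U^{*2M},
\]
the last term is at most $\|g\|_2\|U^{*2M}\|_2=O(q^{-M})$. The others are bounded by \eqref{eq:walk}.
\end{proof}

\subsection{The paramagnetic solution}

Write $K[C]$ for the kernel defined in \eqref{eq:C}.

\begin{lem}\label{lem:K}
If $C(y),C'(y)=O(q^{-|y|})$ for $0<|y|\le r$, then
\[
K[C](x)=O(q^{-3|x|}),\qquad\|K[C]-K[C']\|_1=O(q^{-1})\|C-C'\|_\infty.
\]
\end{lem}

\begin{proof}
Each $\Delta_A$ is one of finitely many convergent power series. For $s(A)=s$, Eq.~\eqref{eq:length} gives $\partial\Delta_A/\partial C_{0x}=O(q^{-4s+|x|})$. The clusters of span $s\ge|x|$ therefore contribute $O(q^{-3s})$ to $K(x)$. Second derivatives of $\Delta_A$ are $O(q^{-2s})$ on the segment from $C$ to $C'$. There are $O(q^s)$ pairs $(x,A)$ of span $s$ with $0,x\in A$, and $s\ge1$. This gives the second bound.
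\end{proof}

\begin{thm}\label{thm:branch}
For large $d$ and every $z\in[0,1]$, Eq.~\eqref{eq:hom} has a unique solution with $w\in\mathcal W$. The function $\beta(z)$ is continuous and strictly increasing, with $\beta(0)=0$.
\end{thm}

\begin{proof}
Let $\Theta_z(w)$ be the restriction of $-K[g/g(0)]/g(0)$ to $|x|\ge2$. By Lemmas~\ref{lem:g} and \ref{lem:K}, $\Theta_z$ maps $\mathcal W$ into itself and has Lipschitz constant $O(q^{-1})$ in $\ell^1$. It thus has a unique fixed point, which is $w=0$ at $z=0$. The same lemmas show that the fixed point has Lipschitz constant $O(q^{-3/2})$ in $z$. Consequently $q\beta(z)-z=z(g(0)-1)+qK(e)$ has Lipschitz constant $O(q^{-1/2})<1$.
\end{proof}

\subsection{Leading term of the inverse covariance}

Let $\Gamma=G^{-1}$ be the exact inverse covariance. In any finite box at zero field, \eqref{eq:exact} and \eqref{eq:length} give
\begin{equation}
\Gamma_{uv}=-\beta1_{|u-v|=1}+O(\beta^{3|u-v|})\qquad(u\ne v).\label{eq:cubic}
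\end{equation}
The coefficient of $\beta^{3|u-v|}$ involves only sets inside the bounding box of $\{u,v\}$, with each $G_{ij}$ replaced by its shortest-path term. It can therefore be computed on that box alone.

\begin{lem}\label{lem:theta}
If $0$ and $x$ are opposite corners of the unit $s$-cube and $s\ge2$, then $\Gamma_{0x}=-4T_s\beta^{3s}+O(\beta^{3s+1})$.
\end{lem}

\begin{proof}
The spins of the layers $L_j=\{u:|u|=j\}$ of the cube form a Markov chain in $j$. Starting from $f_0=\sigma_0$, define recursively
\[
\langle f_{j-1}\,|\,\sigma_{L_j}\rangle=\lambda_j+f_j,
\]
where $\lambda_j$ is linear in the spins of $L_j$ and $\langle f_j\sigma_v\rangle=0$ for all $v\in L_j$. These functions are odd. In particular $f_s=0$. We claim that, for $1\le j<s$,
\begin{equation}
f_j=-2\beta^{3j}\sum_{A\subseteq L_j,\ |A|=3}n(A)\,\sigma_A+O(\beta^{3j+1}),\qquad\lambda_{j+1}=O(\beta^{3j+3}).\label{eq:fj}
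\end{equation}
Here $\sigma_A=\prod_{u\in A}\sigma_u$, and $n(A)$ counts the triples of shortest paths from $0$ to the three points of $A$ that meet only at $0$.

The formula for $f_1$ follows by expanding $\tanh(\beta\sum_{u\in L_1}\sigma_u)$, whose nonlinear part is $-2\beta^3\sum_{|A|=3}\sigma_A+O(\beta^5)$. For the induction step, let $Y=\sum\sigma_u\sigma_v$ run over the edges between $L_j$ and $L_{j+1}$. Let $\langle\cdot\rangle_-$ be the Gibbs average of the layers $L_0,\dots,L_j$ alone. By spin-flip symmetry,
\[
\langle f_j\,|\,\sigma_{L_{j+1}}\rangle=\frac{\langle f_j\sinh\beta Y\rangle_-}{\langle\cosh\beta Y\rangle_-}.
\]
By the same symmetry, the true marginal on $L_j$ has density $1+O(\beta^2)$ with respect to $\langle\cdot\rangle_-$. Orthogonality then gives $\langle f_j\sigma_u\rangle_-=O(\beta^{3j+2})$ for $u\in L_j$. So $\beta\langle f_jY\rangle_-$ is linear in the spins of $L_{j+1}$ and is $O(\beta^{3j+3})$.

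Up to $O(\beta^{3j+4})$, the only other term is $\beta^3\langle f_jY^3\rangle_-/6$, and its average may be taken with the uniform measure. The uniform average of $\sigma_AY^3/6$ is
\[
\prod_{u\in A}\ \sum_{v\in L_{j+1},\,v\sim u}\sigma_v.
\]
Choices with a repeated $v$ give linear terms, which are absorbed in $\lambda_{j+1}$. The other choices extend the three paths disjointly. Since the projection onto linear functions differs by $O(\beta)$ from the uniform one, \eqref{eq:fj} follows.

Now consider the linear function $\eta=\sigma_0-\sum_{j=1}^s\lambda_j$. For $1\le k\le s$,
\[
\eta=\sum_{j=1}^k\big(f_{j-1}-\langle f_{j-1}|\sigma_{L_j}\rangle\big)+f_k-\sum_{j>k}\lambda_j.
\]
If $v\in L_k$, the first sum is orthogonal to $\sigma_v$ by the Markov property, and $f_k$ is orthogonal to it by definition. Hence $\langle\eta\sigma_v\rangle=O(\beta^{3k+3})$ for $1\le k<s$, and $\langle\eta\sigma_x\rangle=0$. Also $\langle\eta\sigma_0\rangle=1+O(\beta)$.

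The coefficient of $\sigma_x$ in $\eta$ is $-\langle f_{s-1}\sigma_x\rangle$. It also equals $\sum_v\Gamma_{xv}\langle\sigma_v\eta\rangle$. By \eqref{eq:cubic}, $\Gamma_{xv}=O(\beta^{3(s-k)-2})$ for $v\in L_k$ with $k<s$, and $\Gamma_{0x}=O(\beta^{3s})$. Therefore
\[
\Gamma_{0x}=-\langle f_{s-1}\sigma_x\rangle+O(\beta^{3s+1}).
\]
Finally, replace $\sigma_x$ by $\tanh(\beta\sum_{u\in L_{s-1}}\sigma_u)$. Its linear part is orthogonal to $f_{s-1}$. Its cubic part gives $\langle f_{s-1}\sigma_x\rangle=4\beta^{3s}\sum_{A\subseteq L_{s-1}}n(A)+O(\beta^{3s+1})$, and the sum is $T_s$.
\end{proof}

Clearly $T_2=0$ and $T_3=2$. For $s\ge3$, three cyclic shifts of one ordering of the directions give disjoint paths, so $T_s>0$. For $s=4$, the three middle vertices correspond to three edges of the complete graph on four points. They form one of 4 triangles, 4 stars or 12 paths. Counting the completions below and above gives $T_4=4\cdot2\cdot4+4\cdot4\cdot2+12\cdot4\cdot4=256$.

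\subsection{The exact series}\label{sec:series}

Put $b=q\beta$. Write the formal high-temperature series on $\mathbb Z^d$ as $G=\sum_nG_nb^n$ and $\Gamma=\sum_n\Gamma_nb^n$, with $\Gamma*G=\delta$.

By the linked-cluster theorem, the terms of $G(x)$ of order $n$ are connected multigraphs with $n$ lattice edges whose odd vertices are $0$ and $x$. Their coefficients are bounded in terms of $n$, and each is traversed by a walk from $0$ to $x$. Thus $|G_n|\le c_nD^{*n}$ pointwise. The recursion $\Gamma_n=-\sum_{j<n}\Gamma_j*G_{n-j}$ gives the same type of bound for $\Gamma_n$. By \eqref{eq:walk}, in a monomial in $G$ of length $\ell$, the coefficient of $b^n$ is
\begin{equation}
O(q^{-(n+\ell)/2}),\quad\text{and zero if }n<\ell.\label{eq:power}
\end{equation}

Identity \eqref{eq:exact} holds on $\mathbb Z^d$ order by order, since by \eqref{eq:length} only finitely many sets contribute at each order. The monomials of $\partial\Delta_A/\partial C_{0x}$ have
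\begin{equation}
\ell\ge\max\{4s(A)-|x|,\ 2|A|-1\}.\label{eq:ell}
\end{equation}
Summing \eqref{eq:power} over the $O(q^{s-|x|})$ sets of each span $s\ge|x|$, we find for $n\ge2$
\begin{equation}
\Gamma_n(x)=O(q^{-(n+3|x|)/2}),\quad\text{and zero if }n<3|x|.\label{eq:Gamman}
\end{equation}
For $x=0$ this follows directly from \eqref{eq:walk}. We recover the known structure \cite{FG,BuP} of the inverse susceptibility,
\[
\chi^{-1}=\sum_x\Gamma(x)=1-b+\sum_{n\ge2}O(q^{-n/2})\,b^n,
\]
whose coefficients are polynomials in $1/q$. Its truncation at order $M$ has a unique root $b_M\in[0,2]$, with $b_M=1+O(q^{-1})$. Increasing $M$ changes this root by $O(q^{-(M+1)/2})$. Each coefficient of the $1/q$ expansion of $b_M$ therefore stabilizes. The resulting solution of $\chi^{-1}=0$ is the Fisher--Gaunt series for $q\beta_c$.

\subsection{Scaling of $\beta_r$ in the high dimensional limit}

\begin{thm}\label{thm:main}
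For every fixed $r\ge1$ and $M\ge8r+6$, as $d\to\infty$,
\[
b_M-q\beta_r=-\frac{4T_{r+1}}{(r+1)!}\,q^{-2r-2}+O(q^{-2r-3}).
\]
Equivalently, Eq.~\eqref{eq:main} holds.
\end{thm}

\begin{proof}
We show that the truncated exact series solves \eqref{eq:hom} up to a residual, compute the residual, and then use the contraction property.

\emph{Step 1: the truncated series.} Let $G^M$ and $\Gamma^M$ be the truncations at order $M$, evaluated at $b=b_M$. Since $\sum_x\Gamma^M(x)=0$, we have $\Gamma^M=\bar a\bar Q$, where $\bar Q$ has the form \eqref{eq:Q} with $z=1$ and
\[
\bar a=-q\Gamma^M(e)=1+O(q^{-1}),\qquad\bar w(x)=-\Gamma^M(x)/\bar a\quad(|x|\ge2).
\]
By \eqref{eq:Gamman}, $\bar w\in\mathcal W$. Let $\bar g$ be the inverse of $\bar Q$, and $\bar C=\bar g/\bar g(0)$.

We have $\Gamma^M*G^M=\delta+R$ with $|R|\le\mathrm{const}\sum_{n=M+1}^{2M}D^{*n}$. Convolving with $\bar g/\bar a$ gives $\|G^M-\bar g/\bar a\|_\infty\le\|\bar g\|_2\|R\|_2/\bar a=O(q^{-M/2})$. Since $G^M(0)=1$,
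\begin{equation}
\bar a=\bar g(0)+O(q^{-M/2}),\qquad\|G^M-\bar C\|_\infty=O(q^{-M/2}).\label{eq:trunc}
\end{equation}

\emph{Step 2: the residual.} For $x\ne0$, define
\[
\rho(x)=\Gamma^M(x)+b_MD(x)-K[\bar C](x).
\]
First let $|x|\le r$, and expand $\Gamma^M$ with \eqref{eq:exact}. For an $r$-cluster $A$, the truncated series of $\partial\Delta_A/\partial C_{0x}$ differs from its value at $G^M$ by $O(q^{-M/2})$. Indeed, the monomials of length above $M$ sum to $O(q^{-M})$, and \eqref{eq:power} controls the finitely many others. By \eqref{eq:trunc}, the same holds at $\bar C$. The $O(q^r)$ clusters thus cancel $K[\bar C](x)$ up to $O(q^{r-M/2})=O(q^{-3r-3})$.

The remaining sets are bounded by \eqref{eq:power} and \eqref{eq:ell}. Those of span $s\ge r+1$ contribute $O(q^{-3s})$. Those of span at most $r$ have $|A|\ge2r+2$ and contribute $O(q^{r-(4r+3)})$. Hence
\begin{equation}
\rho(x)=O(q^{-3r-3})\qquad(0<|x|\le r).\label{eq:near}
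\end{equation}

For $|x|>r$ we have $\rho(x)=\Gamma^M(x)=O(q^{-3|x|})$. Call $x$ a corner if $|x|=r+1$ and all its nonzero coordinates are $\pm1$. There are $2^{r+1}\binom d{r+1}$ corners, and only $O(q^r)$ other sites with $|x|\le r+1$. So the sum of $|\rho|$ over all sites other than corners is $O(q^{-2r-3})$. At a corner, Lemma~\ref{lem:theta}, Eq.~\eqref{eq:Gamman} and parity give $\rho(x)=-4T_{r+1}q^{-3r-3}+O(q^{-3r-4})$. Therefore
\begin{equation}
\|\rho\|_1=O(q^{-2r-2}),\qquad\sum_{|x|\ge2}\rho(x)=-\frac{4T_{r+1}}{(r+1)!}\,q^{-2r-2}+O(q^{-2r-3}).\label{eq:rho}
\end{equation}

\emph{Step 3: comparison.} Let $w,g,C$ be the solution of \eqref{eq:hom} at $z=1$. By the definition of $\rho$ and \eqref{eq:trunc}, on $|x|\ge2$ we have
\[
\bar w-w=\Theta_1(\bar w)-\Theta_1(w)-\rho/\bar a
\]
up to $O(q^{-M/2})$ in $\ell^1$. Since $\Theta_1$ has Lipschitz constant $O(q^{-1})$,
\begin{equation}
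\|\bar w-w\|_1=O(q^{-2r-2}),\qquad\sum_{|x|\ge2}|\bar w(x)-w(x)+\rho(x)|=O(q^{-2r-3}).\label{eq:dw}
\end{equation}
At $x=e$, the definition of $\rho$ reads $b_M=\bar a+qK[\bar C](e)+q\rho(e)$. Subtract $q\beta_r=g(0)+qK[C](e)$. By Lemmas~\ref{lem:g} and \ref{lem:K}, the two terms containing $K$ differ by $O(q^{-2r-3})$. With \eqref{eq:trunc} and \eqref{eq:near}, this gives $b_M-q\beta_r=\bar g(0)-g(0)+O(q^{-2r-3})$. From \eqref{eq:Q},
\begin{equation}
\bar g(0)-g(0)=-\sum_x\big(\bar w(x)-w(x)\big)\big[(g*\bar g)(0)-(g*\bar g)(x)\big].\label{eq:res}
\end{equation}
By Lemma~\ref{lem:g}, the square bracket is $1+O(q^{-1})$ for $2\le|x|\le M$. Equations \eqref{eq:rho} and \eqref{eq:dw} complete the proof.
\end{proof}

\section{Cluster Variational Method with the same range}

Let $H(A)$ be the entropy of the marginal on $A$, and let $\tilde H(A)$ be its M\"obius transform, as in \eqref{eq:Delta}. On a finite set $X\subset\mathbb Z^d$, the CVM with boxes of span $r$ replaces $H(X)$ by $\sum_{A\subseteq X,\,s(A)\le r}\tilde H(A)$ \cite{Pelizzola}.

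Let $\Omega(J,m)$ be the maximum of $\sum J_{ij}\langle\sigma_i\sigma_j\rangle+H(X)$ at fixed magnetizations. Let $\Omega^{\rm CVM}$ be the CVM stationary value continued from $J=0$. It is analytic, because at $J=0$ the Hessian in the normalized centered moments is minus the identity. In both cases, $\chi^{-1}$ is $-\partial_m^2$ of the value per site at uniform $m=0$. We define the series $\beta_r^{\rm CVM}$ by solving $\chi_{\rm CVM}^{-1}=0$ as in Appendix~\ref{sec:series}.

\begin{thm}\label{thm:CVM}
For every $r\ge1$, Eq.~\eqref{eq:CVM} holds with $W_{r+1}$ an odd integer.
\end{thm}

\begin{proof}
Put $s=r+1$ and $\mathcal E=\Omega-\Omega^{\rm CVM}$. We repeatedly use the fact that a mutual information, conditional or not, has zero gradient wherever it vanishes, since it is nonnegative.

\emph{Step 1: power counting.} If the couplings split $X$ into two uncoupled parts, the product of their CVM solutions is stationary. Both $\Omega$ and $\Omega^{\rm CVM}$ are then additive, and both have derivative $m_im_j$ in a coupling across the parts. Thus every monomial of $\mathcal E$ in the $J_{ij}$ is a connected multigraph $\gamma$ without bridges, and its coefficient can be computed with $X$ equal to its vertex set. The coefficient vanishes if $s(X)\le r$, where the CVM is exact.

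If $\gamma$ has $n$ lines and uses $\nu$ directions, then $n\ge2s(X)\ge2\nu$. Such graphs contribute $O(q^{\nu-n})b^n$ per site. This is $O(q^{-s-1})$ unless $n=2s$ and $\nu=s$. In that case $\gamma$ lies in a unit $s$-cube and uses each direction twice. No two vertices are then joined by three edge-disjoint paths. So every block of $\gamma$ is a cycle, possibly of length two, and different blocks use different directions.

\emph{Step 2: reduction to cycles.} Inside the cube, the entropy omitted by the CVM is
\[
\Xi=\sum_{\text{faces }F}(-1)^{s-\dim F}H(X\cap F),
\]
where the cube itself counts as a face. Suppose the coupling graph consists of two parts that share one vertex $v$ and use disjoint nonempty sets of directions. Every face meeting both parts contains $v$. Up to mutual informations conditioned on $\sigma_v$, $\Xi$ is then the sum of the corresponding expressions for the two parts. These vanish identically, as each part has span at most $r$. Hence $\Xi$ and $\nabla\Xi$ vanish at the exact distribution, and $\mathcal E=0$. Only a single cycle $\gamma$ of length $2s$ can contribute.

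If at most $s$ couplings of this cycle are nonzero, each component either has span at most $r$ or is a path that splits as above. So $\nabla\Xi=0$ in that case, and in general $\nabla\Xi=O(J^{s+1})$. It follows that $\mathcal E=\Xi+O(J^{2s+2})$, with $\Xi$ evaluated at the exact distribution.

\emph{Step 3: weight of a cycle.} For a ring of $n\ge2$ spins with couplings $J'$, modulo terms containing the square of a coupling,
\[
\Omega=\sum_iH(\{i\})+\sum J'_{ij}m_im_j+\prod J'_{ij}\prod_i(1-m_i^2).
\]
This follows by differentiating in one coupling at zero, which gives the correlation between the ends of a chain. In the entropy $\Omega-\sum J'\partial_{J'}\Omega$, the last term has coefficient $1-n$.

The marginal of $\gamma$ on $n$ of its vertices is such a ring. Each $J'$ is divisible by the product of the couplings along its arc, with leading coefficient $\prod(1-m_i^2)$ over the interior of the arc. So the coefficient of $\prod_\gamma J_{ij}$ in the entropy of this marginal is $(1-n)\prod_\gamma(1-m_i^2)$. This also holds for $n=1$. The alternating sum of $|X\cap F|$ over faces is zero. Therefore the coefficient in $\mathcal E$ is $\omega(\gamma)\prod_\gamma(1-m_i^2)$, where
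\[
\omega(\gamma)=\sum_{F\cap X\ne\emptyset}(-1)^{s-\dim F}=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{|I|}N_I.
\]
Here $N_I$ is the number of distinct projections of the vertices of $\gamma$ onto the coordinates in $I$.

\emph{Step 4: sum over cycles.} A closed walk from $0$ that uses $s$ directions twice each is specified by a pairing of its $2s$ steps and one of $q^s(1+O(q^{-1}))$ choices of signed directions. Each cycle, up to translation, corresponds to $4s$ walks. A walk with a repeated vertex splits into two closed walks with disjoint direction sets $I_1,I_2$. For such a walk $N_I=N_{I\cap I_1}+N_{I\cap I_2}-1$, and so $\omega=0$.

Let $W_s$ be the sum of $\omega$ over all pairings. The leading term of $\mathcal E$ per site is then $W_sq^{-s}b^{2s}(1-m^2)^{2s}/(4s)$. Hence $\chi^{-1}-\chi_{\rm CVM}^{-1}=W_sq^{-s}b^{2s}+O(q^{-s-1})$, which gives \eqref{eq:CVM}.

It remains to determine the parity. Let $V_k$ be the number of distinct vertices of the walk, summed over all pairings of $2k$ steps, with $V_0=1$. Grouping the sets $I$ by size,
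\[
W_s=\sum_{k=0}^s(-1)^k\binom{2s}{2k}(2s-2k-1)!!\;V_k.
\]
For $k\ge1$, a cyclic shift by one step permutes the pairings and exchanges the vertices visited at even and odd times. So $V_k$ is even, and $W_s\equiv(2s-1)!!\equiv1\pmod2$.
\end{proof}

For example, $V_1=2$ and $V_2=10$ give $W_2=1$. This agrees with \eqref{eq:FG} and the Bethe series $1-q^{-1}-\frac13q^{-2}-\cdots$.

\begin{thebibliography}{99}
\bibitem{MM} M. M\'ezard and A. Montanari, \emph{Information, Physics, and Computation} (Oxford University Press, 2009).
\bibitem{Kikuchi} R. Kikuchi, Phys. Rev. \textbf{81}, 988 (1951).
\bibitem{Pelizzola} A. Pelizzola, J. Phys. A \textbf{38}, R309 (2005).
\bibitem{solver} \emph{A universal cluster variation solver in the Hadamard basis: controlled accuracy for the Ising model in two and three dimensions}, arXiv:2612.15298.
\bibitem{CC} M. Chertkov and V. Y. Chernyak, Phys. Rev. E \textbf{73}, 065102 (2006).
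\bibitem{Midha} S. Midha, G. M. Sommers, J. Tindall and D. A. Abanin, arXiv:2604.03228.
\bibitem{MR} A. Montanari and T. Rizzo, J. Stat. Mech. P10011 (2005).
\bibitem{FG} M. E. Fisher and D. S. Gaunt, Phys. Rev. \textbf{133}, A224 (1964).
\bibitem{BuP} P. Butera and M. Pernici, Phys. Rev. E \textbf{86}, 011139 (2012), arXiv:1209.3592.
\bibitem{Dominguez} E. Dom\'inguez, A. Lage-Castellanos, R. Mulet and F. Ricci-Tersenghi, Phys. Rev. E \textbf{95}, 043308 (2017), arXiv:1611.05068.
\bibitem{OW} M. Opper and O. Winther, Phys. Rev. E \textbf{64}, 056131 (2001).
\bibitem{Minka} T. P. Minka, in \emph{Proceedings of the 17th Conference on Uncertainty in Artificial Intelligence} (2001), p.~362.
\bibitem{DC} A. Braunstein, G. Catania and L. Dall'Asta, Phys. Rev. Lett. \textbf{123}, 020604 (2019), arXiv:1810.10602.
\bibitem{invDC} A. Braunstein, G. Catania, L. Dall'Asta and A. P. Muntoni, arXiv:2010.13746.
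\bibitem{SM} V. Sessak and R. Monasson, J. Phys. A \textbf{42}, 055001 (2009).
\bibitem{RR1} J. Raymond and F. Ricci-Tersenghi, Phys. Rev. E \textbf{87}, 052111 (2013), arXiv:1211.6400.
\bibitem{RR2} J. Raymond and F. Ricci-Tersenghi, arXiv:1611.00683.
\bibitem{CM} S. Cocco and R. Monasson, J. Stat. Phys. \textbf{147}, 252 (2012), arXiv:1110.5416.
\bibitem{SI} A. Schiller and K. Ingersent, Phys. Rev. Lett. \textbf{75}, 113 (1995).
\bibitem{DM} C. De Dominicis and P. C. Martin, J. Math. Phys. \textbf{5}, 31 (1964).
\bibitem{PL} P. J. Paes-Leme, Ann. Phys. (N.Y.) \textbf{115}, 367 (1978).
\end{thebibliography}

\end{document}
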